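# Brownian limits of permutations avoiding a non-monotone pattern

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoffman, Rizzolo and Slivken showed that random 321- and 231-avoiding permutations fluctuate like a Brownian excursion, and later treated all monotone patterns. We find the scaling limit for every pattern $I_a\ominus J_b\ominus I_c$. Up to symmetry, this family contains the whole Wilf class of 1234, including the vexillary pattern 2143. Almost all points follow a block of consecutive eigenvalues of a traceless Hermitian Brownian bridge. The remaining eigenvalues govern the points far from the diagonal, through an explicit minimum formula. We also count the exceptional points asymptotically, and show that $n^{3/4}$ is the exact threshold for how many must be discarded.

## 1. Introduction

Let $\mathrm{Av}_n(\pi)$ be the set of permutations of $[n]$ avoiding $\pi$. Write $I_m=12\cdots m$ and $J_m=m\cdots21$. The pattern $\alpha\ominus\beta$ consists of $\alpha$ placed north-west of $\beta$.

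Fix $d\ge2$. Let $H$ be a $d\times d$ Hermitian Brownian bridge on $[0,1]$ whose diagonal entries are standard bridges. Let $\lambda_1\ge\dots\ge\lambda_d$ be the eigenvalues of $H-d^{-1}(\operatorname{tr}H)\mathrm{Id}$. Almost surely they are distinct throughout $(0,1)$ (apply a time change to [AGZ, §4.3]). For $d=2$ we have $\lambda_1=-\lambda_2=\mathbf e/\sqrt2$, where $\mathbf e$ is a Brownian excursion.

For a permutation $\sigma$ and $S\subseteq[n]$, let $E_S\in C[0,1]$ interpolate linearly between $(0,0)$, $(1,0)$ and the points
$$P_i=\Big(\frac i{n+1},\frac{\sigma(i)-i}{\sqrt{2dn}}\Big),\qquad i\in S .$$

### 1.1 Previous results

Hoffman, Rizzolo and Slivken [HRS1, Theorems 1.2 and 1.3] proved two limit theorems, both with $d=2$.

- The two halves of a uniform 321-avoiding permutation converge to $(\lambda_1,\lambda_2)$.
- For a uniform 231-avoiding permutation, $E_S$ converges to $\lambda_2$ for a set $S$ omitting at most $n^{3/4+\varepsilon}$ indices.

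They later extended the first result to monotone patterns. We use that extension as an input.

**Theorem HRS** ([HRS2, Theorem 2.1]). *For a uniform element of $\mathrm{Av}_n(J_{d+1})$, let $S_1$ be the set of positions of its left-to-right maxima, $S_2$ the same set after those points are removed, and so on. Then $(E_{S_1},\dots,E_{S_d})\to(\lambda_1,\dots,\lambda_d)$ in distribution in $C([0,1],\mathbb R^d)$.*

For the non-monotone patterns of length at least four studied here, the best previous limit theorem I know of is due to Hohmeier and Slivken [HS]. They prove convergence to the diagonal permuton: all but $o(n)$ points are within $o(n)$ of the diagonal. Madras and Pehlivan [MP] give large deviation estimates for some of these patterns. Neither result identifies the fluctuations.

### 1.2 New results

Fix $1\le p\le q\le d$, and let $\sigma=\sigma_n$ be uniform in $\mathrm{Av}_n(\pi)$, where
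$$\pi=I_p\ominus J_{q-p}\ominus I_{d+1-q}.$$
We show that $\sigma$ follows the curves $\lambda_p,\dots,\lambda_q$.

| $\pi$ | $(d,p,q)$ | curves | source |
|---|---|---|---|
| 321 | (2,1,2) | $\lambda_1,\lambda_2$ | [HRS1] |
| 231 | (2,2,2) | $\lambda_2$ | [HRS1] |
| 4321 | (3,1,3) | $\lambda_1,\lambda_2,\lambda_3$ | [HRS2] |
| 3421 | (3,2,3) | $\lambda_2,\lambda_3$ | new |
| 2341 | (3,3,3) | $\lambda_3$ | new |
| 3412 (reverse of 2143) | (3,2,2) | $\lambda_2$ | new |

For integers $0\le x,y\le n$ put
$$NW(x,y)=\{(i,\sigma(i)):i\le x,\ \sigma(i)>y\},\qquad SE(x,y)=\{(i,\sigma(i)):i>x,\ \sigma(i)\le y\}.$$
For $p\le k\le q$ write $\pi=\alpha_k\ominus\beta_k$, with $\alpha_k=I_p\ominus J_{k-p}$ and $\beta_k=J_{q-k}\ominus I_{d+1-q}$. The $k$th *frontier* of $\sigma$ is
$$\phi_k(x)=\min\{y:SE(x,y)\text{ contains }\beta_k\},$$
with $\phi_k(x)=n$ if there is no such $y$. For $k\in[d]$ let $\bar k=\min(\max(k,p),q)$. "Whp" means with probability tending to 1.

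**Theorem 1.** *The $\sigma_n$ and $\lambda$ can be coupled so that (a)–(c) hold, with convergence in probability.*

*(a) For $p\le k\le q$, $\ \max_x|(\phi_k(x)-x)/\sqrt{2dn}-\lambda_k(x/n)|\to0$.*

*(b) For every $\omega_n\to\infty$ there are sets $S_p,\dots,S_q$, determined by $\sigma_n$, such that $\|E_{S_k}-\lambda_k\|_\infty\to0$ and whp $n-|\bigcup_kS_k|\le\omega_nn^{3/4}$.*

*(c) The measure $\frac1n\sum_i\delta_{P_i}$ converges weakly to $\frac1d\sum_{k=1}^d\int_0^1\delta_{(t,\lambda_{\bar k}(t))}\,dt$.*

*(d) Part (b) is optimal whenever $\pi\ne J_{d+1}$. If $S_p,\dots,S_q$ are any random sets for which the $E_{S_k}$ are tight in $C[0,1]$, then $n^{-3/4}(n-|\bigcup_kS_k|)\to\infty$ in probability.*

To describe the discarded points we need one functional. For $\epsilon\in\{0,1\}^r$ let $s_j(\epsilon)=\epsilon_1+\dots+\epsilon_j$. Write $\epsilon\preceq\epsilon'$ if $s_j(\epsilon)\le s_j(\epsilon')$ for all $j$. For a continuous $\mathbb R^r$-valued function $f$ on a compact interval, or for a finite sequence $f$ in $\mathbb R^r$, define
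$$\Phi_r(f)=\min\sum_{i=1}^m\langle\epsilon^i-\epsilon^{i-1},f(u_i)\rangle .$$
The minimum is over chains $\mathbf 0=\epsilon^0\prec\dots\prec\epsilon^m=\mathbf 1$ and times $u_1\le\dots\le u_m$. Thus $\Phi_0=0$, $\Phi_1(f)=\min f$, and
$$\Phi_2(f)=\min_{u\le v\le w}\big[f_2(u)+f_1(v)-f_2(v)+f_2(w)\big].$$
Since $m<2^r$, the functional $\Phi_r$ is Lipschitz in the supremum norm. It is invariant under increasing changes of time. It is also invariant under time reversal, because $\epsilon\mapsto\mathbf 1-\epsilon$ reverses $\preceq$.

For independent standard Brownian motions $W_0,\dots,W_r$ on $[0,1]$, put
$$\kappa_r=-\mathbb E\,\Phi_r(W_1-W_0,\dots,W_r-W_0).$$
Then $\kappa_0=0$ and $\kappa_1=2/\sqrt\pi$. The chain $\mathbf 0\prec e_r\prec\mathbf 1$ shows that $\kappa_r\ge\kappa_1$ for $r\ge2$.

**Theorem 2.** *Let $N^+(L)=\#\{i:\sigma(i)>\phi_p(i)+L\}$ and $N^-(L)=\#\{i:\sigma(i)<\phi_q(i)-L\}$. If $L/\log^6n\to\infty$ and $L=O(n/\log^2n)$, then in probability*
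$$\frac{\sqrt{2dL}}n\,N^+(L)\to\kappa_{p-1},\qquad \frac{\sqrt{2dL}}n\,N^-(L)\to\kappa_{d-q}.$$

**Theorem 3.** *Let $\Lambda^+=(\lambda_1-\lambda_p,\dots,\lambda_{p-1}-\lambda_p)$ and $\Lambda^-=(\lambda_q-\lambda_d,\dots,\lambda_q-\lambda_{q+1})$. In the coupling of Theorem 1, for each $\delta>0$,*
$$\frac{|NW(\lfloor ns\rfloor,\lfloor nt\rfloor)|}{\sqrt{2n/d}}\to\Phi_{p-1}(\Lambda^+|_{[s,t]}),\qquad \frac{|SE(\lfloor nt\rfloor,\lfloor ns\rfloor)|}{\sqrt{2n/d}}\to\Phi_{d-q}(\Lambda^-|_{[s,t]})$$
*in probability, uniformly over $s,t\in[0,1]$ with $t-s\ge\delta$.*

**Corollary 4.** *Let $c_m=md$ for $m<p$, $c_m=m(d-m)$ for $p\le m<q$, and $c_m=d(d-m)$ for $m\ge q$. The number of inversions satisfies*
$$n^{-3/2}\operatorname{inv}(\sigma_n)\xrightarrow{\ \mathrm{dist}\ }\sqrt2\,d^{-3/2}\sum_{m=1}^{d-1}c_m\int_0^1(\lambda_m-\lambda_{m+1})\,dt .$$
*In particular, the number of non-inversions of a uniform vexillary permutation, divided by $n^{3/2}$, converges to $\sqrt{2/3}\int_0^1(\lambda_1-\lambda_3)\,dt$, with $d=3$.*

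For $d=2$ the corollary agrees with Janson's limits [J1, J2]. For the pattern 231, the constant in Theorem 2 agrees with the expected subtree count in [HRS1, §4].

**Method and credit.** We pass from $J_{d+1}$ to $\pi$ by two bijections of Backelin–West–Xin type [BW, BWX], as in [HS], but we use Krattenthaler's growth-diagram version [K]. The encoding of layers by words is from [HRS2]. There are two main new steps.

1. Lemma 5 is an exact formula for the quadrant counts after the bijection. It is in the spirit of Greene's theorem and of the Pitman transforms of [BBO].
2. A second encoding, in Section 4, turns that formula into a functional of independent blocks.

## 2. Growth diagrams and a minimum formula

We regard a point $(i,j)$ as occupying the *cell* $[i-1,i]\times[j-1,j]$. The arguments of $NW$ and $SE$ are *corners* of cells.

A *board* $F$ is a set of cells of the $n\times n$ square that is closed under moving north and west. Its boundary $\partial F$ is the north/east lattice path from $(0,0)$ to $(n,n)$ separating it from the other cells. A *placement* is a set of points with at most one in each row and column.

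For a placement and a corner $z$, let $\operatorname{sh}(z)$ be the partition whose first $k$ parts sum to the largest size of a union of $k$ decreasing subsequences of $NW(z)$. We view partitions as vectors, write $e_k$ for the unit vectors, and set $e_0=0$. We use the following results of Greene and Fomin. They are stated in [K, §2], with the picture reflected vertically.

**(K1)** The conjugate partition $\operatorname{sh}(z)'$ has the same description with increasing subsequences. In particular, the number of parts of $\operatorname{sh}(z)$ is the length of the longest increasing subsequence of $NW(z)$.

**(K2)** Reading $\operatorname{sh}$ along $\partial F$ is a bijection from placements in $F$ to sequences of partitions from $\emptyset$ to $\emptyset$ in which each east step adds at most one box and each north step removes at most one box. A step changes the partition exactly when the column or row it crosses contains a point of the placement.

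**(K3)** Suppose an east step followed by a north step changes $\operatorname{sh}$ by $(w,w')$. Then the north step and east step around the other side of that cell change it by $(w',w)$. The only exception is that $(e_k,-e_k)$, for $k\ge1$, becomes $(-e_{k-1},e_{k-1})$.

**Lemma 5.** *Let $z_0,\dots,z_m$ be a north/east path, with $z_u=(x_u,y_u)$. Suppose each $f(u)=\operatorname{sh}(z_u)$ has at most $r$ parts. Then $|NW(x_0,y_m)|=\Phi_r(f)$.*

*Proof.* Put $w_u=f(u)-f(u-1)$. Summation by parts gives
$$\Phi_r(f)=\langle\mathbf 1,f(m)\rangle-\Psi(w),\qquad \Psi(w)=\max_{\eta^1\preceq\dots\preceq\eta^m}\sum_{u=1}^m\langle\eta^u,w_u\rangle, \tag{1}$$
where $\eta^u\in\{0,1\}^r$ is the state of the chain just before time $u$.

Suppose first that all north steps precede all east steps. The maximum is attained by taking $\eta=\mathbf 0$ on north steps and $\eta=\mathbf 1$ on east steps, and the lemma follows.

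Any path can be brought to this form by the flips in (K3). These flips only shrink quadrants, so they preserve the hypothesis. It therefore suffices to show that a flip preserves $\Psi$.

Fix all the $\eta^u$ except the two involved in the flip. Those two range over pairs $\epsilon\preceq\epsilon'$ in an order interval $\mathcal I$. We show that $\max(\langle\epsilon,w\rangle+\langle\epsilon',w'\rangle)$ is unchanged. This is clear if $w$ or $w'$ is zero.

*Case $(w,w')=(e_k,-e_l)$ with $k\ne l$.* We claim that between any two comparable vectors $\xi,\zeta$ there is a vector $\theta$ with $\theta_k\ge\xi_k$ and $\theta_l\le\zeta_l$. It follows that the maxima before and after the flip both equal $\max_{\theta\in\mathcal I}(\theta_k-\theta_l)$.

One of $\theta=\xi$ and $\theta=\zeta$ works unless $\xi_k=\xi_l=1$ and $\zeta_k=\zeta_l=0$. In that case put $\Delta_j=s_j(\xi)-s_j(\zeta)$, so that $\Delta_l=\Delta_{l-1}+1$.

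- If $\zeta\preceq\xi$, let $j>l$ be the first index with $\Delta_j=0$. Take $\theta=\xi-e_l+e_j$, omitting $e_j$ if there is no such index.
- If $\xi\preceq\zeta$, let $j<l$ be the last index with $\Delta_{j-1}=0$. Take $\theta=\xi+e_j-e_l$.

In both cases $\xi_j=0$. The change moves each $\Delta_i$ in a run of nonzero values one step towards $0$. So $\theta\in\{0,1\}^r$ lies between $\xi$ and $\zeta$, with $\theta_k=1$ and $\theta_l=0$.

*Case $(w,w')=(e_k,-e_k)$.* We must show that $\max(\epsilon_k-\epsilon'_k)=\max(\epsilon'_{k-1}-\epsilon_{k-1})$, where the right side is $0$ if $k=1$.

If $s_{k-1}$ is constant on $\mathcal I$, then $\epsilon_k$ is nondecreasing and $\epsilon_{k-1}$ is nonincreasing on $\mathcal I$, so both sides are $0$. This includes the case $k=1$.

Otherwise, view the vectors as lattice paths, and pass from the bottom of $\mathcal I$ to its top by flipping one corner at a time. Each move raises a single $s_j$ by one. Some move raises $s_{k-1}$, and for that move $\epsilon'-\epsilon=e_{k-1}-e_k$. So both sides are $1$. ∎

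For a permutation $\rho$ and a nonempty pattern $\beta$, let $F_\beta(\rho)$ be the board of cells having a copy of $\beta$ strictly to their south-east. Consider the points of $\rho$ in this board and conjugate every partition along its boundary. Replace those points by the placement that (K2) assigns to the new sequence. The occupied rows and columns are unchanged, so the result is a permutation $T_\beta\rho$.

**Lemma 6** ([BW, BWX, K]). *We have $F_\beta(T_\beta\rho)=F_\beta(\rho)$, and $T_\beta$ is a bijection from $\mathrm{Av}_n(J_m\ominus\beta)$ to $\mathrm{Av}_n(I_m\ominus\beta)$.*

*Proof.* Let $F=F_\beta(\rho)$. A copy of $\beta$ in $\rho$ with a point in $F$ can be replaced by a copy strictly south-east of that point. Iterating, every cell of $F$ has a copy to its south-east lying outside $F$, and this copy survives in $T_\beta\rho$. South-east of a cell outside $F$, nothing changes. So the board is preserved, and $T_\beta$ is an involution.

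A permutation with board $F$ avoids $\alpha\ominus\beta$ exactly when $NW(z)$ avoids $\alpha$ for all $z\in\partial F$. Now apply (K1). ∎

## 3. Layers and frontiers

### 3.1 Construction of $\sigma$

Let $\tau$ be uniform in $\mathrm{Av}_n(J_{d+1})$. Its $k$th *layer* consists of the points at which the longest decreasing subsequence *starting* there has length $d+1-k$. Each layer is increasing. List the points of layer $k$ as $(X^k_m,Y^k_m)$ for $1\le m\le M_k$. Set $X^k_0=Y^k_0=0$ and $X^k_{M_k+1}=Y^k_{M_k+1}=n$.

Let $a(i)$ be the layer of the point in column $i$, and $b(j)$ the layer of the point in row $j$. The words $a,b\in[d]^n$ determine $\tau$. Put
$$A_k(x)=\#\{i\le x:a(i)=k\},\qquad B_k(y)=\#\{j\le y:b(j)=k\},\qquad \gamma_k(x)=Y^k_{A_k(x)+1}.$$
A south-east quadrant of $\tau$ contains $J_{d+1-k}$ exactly when it contains a point of layer $k$. Hence $\gamma_1\ge\dots\ge\gamma_d$.

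Let $\tau'=T_{J_{d+1-p}}\tau$. The board used is
$$F=\{(i,j):j>\gamma_p(i)\},$$
and the points of $\tau$ in $F$ are exactly those of layers $1,\dots,p-1$.

The permutation $\tau'$ is uniform among those avoiding $I_p\ominus J_{d+1-p}=\alpha_q\ominus J_{d+1-q}$. Apply to it the $180^\circ$ rotation of Lemma 6, using the set $F^*$ of cells that have a copy of $\alpha_q$ in $\tau'$ strictly to their north-west. The result is uniform in $\mathrm{Av}_n(\pi)$, and we take it to be $\sigma$.

Each point of layers $p,\dots,q$ starts a copy of $J_{d+1-q}$ that survives in $\tau'$. So no such point lies weakly south-east of a cell $(i,j)\in F^*$. This has three consequences: $F^*\cap F=\emptyset$; the set $F^*$ contains no point of layers $p,\dots,q$; and $j\le\gamma_q(i-1)$ for all $(i,j)\in F^*$. Therefore $\sigma$ and $\tau'$ agree in $F$, and
$$\begin{cases}\sigma(i)>\gamma_p(i)&\text{if }a(i)<p,\\ \sigma(i)=\tau(i)=\gamma_{a(i)}(i-1)&\text{if }p\le a(i)\le q,\\ \sigma(i)\le\gamma_q(i-1)&\text{if }a(i)>q.\end{cases}\tag{2}$$

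### 3.2 Regularity

Regev [R] proved that $|\mathrm{Av}_n(J_{d+1})|\sim C_d\,d^{2n}n^{-(d^2-1)/2}$ with $C_d>0$. This gives the following principle.

**Transfer principle.** Take any injection $\mathrm{Av}_n(J_{d+1})\to[d]^n\times[d]^n$. Extend the image of $\tau$ to a pair of infinite words by appending independent uniform letters. The law of this pair has density at most $n^{O(1)}$ with respect to the law of independent uniform letters. So an event whose probability for independent letters decays faster than every power of $n$ has probability tending to $0$ for the image of $\tau$.

Put $D=\log^6n$ and $\mathcal E(m)=\sqrt{|m|\log n}+\log n$.

**Lemma 7.** *Whp the following hold, with constants depending only on $d$.*

*(R1) For all $k$ and $0\le m\le m'\le M_k+1$, both $X^k_{m'}-X^k_m$ and $Y^k_{m'}-Y^k_m$ equal $d(m'-m)+O(\mathcal E(m'-m))$.*

*(R2) Every interval of length $D$ in $[0,n]$ contains an integer $x$ with $\gamma_k(x)-\gamma_{k+1}(x)\ge\log^2n$ for all $k<d$.*

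*Proof.* By Hoeffding's inequality, a union bound and the density bound above, whp every subinterval of $[n]$ of length $\ell$ contains $\ell/d+O(\sqrt{\ell\log n})$ copies of each letter, in both $a$ and $b$. This gives (R1).

For (R2), take independent uniform letters. Define $\gamma_k(x)$ as the position in $b$ of the $(A_k(x)+1)$th letter $k$. For the words of $\tau$, under (R1), this agrees with the earlier definition when $x\le n-D/2$.

Let $T=\lceil\log^5n\rceil$. Condition on $b$, on $a(1),\dots,a(x)$, and on the set of positions in $(x,x+T]$ where $a$ equals $k$ or $k+1$. If this set has size $V$, the number of letters $k$ in it is $\mathrm{Bin}(V,1/2)$. The integer $\gamma_k(x+T)-\gamma_{k+1}(x+T)$ is a strictly increasing function of that number. So its absolute value is below $\log^2n$ with probability $O(\log^2n/\sqrt{V+1})$.

Average over $V\sim\mathrm{Bin}(T,2/d)$ and sum over $k$. Given $b$ and $a(1),\dots,a(x)$, separation fails at $x+T$ with probability $O(\log^{-1/2}n)$. The first half of an interval of length $D$ allows at least $\frac13\log n$ successive trials. They all fail with probability at most $e^{-c\log n\log\log n}$. A union bound, the transfer principle and the ordering of the $\gamma_k$ finish the proof. ∎

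Under (R1), consecutive points of a layer are $O(\log n)$ apart, and $A_k(x)$ and $B_k(x)$ both equal $x/d+O(\mathcal E(x))$. Moreover,
$$\gamma_k(x')-\gamma_k(x)=x'-x+O(\mathcal E(x'-x)),\qquad\gamma_k(0)=O(\log n),\qquad\gamma_k(n)=n.\tag{3}$$

For $\sigma$, define $\psi_k(x)=\max\{y:NW(x,y)\text{ contains }\alpha_k\}$, with value $0$ if there is no such $y$.

**Lemma 8.** *Under (R1) and (R2), for $p\le k\le q$ and all $x$,*
$$\gamma_k(x)-O(D)\le\psi_k(x)\le\phi_k(x)\le\gamma_k(x)+O(D).$$

*Proof.* The middle inequality holds because $\sigma$ avoids $\alpha_k\ominus\beta_k$.

The last inequality follows from (3) if $x>n-3D$. Otherwise choose $x'\in[x+D,x+2D]$ as in (R2). Moving right from $x'$, pick one point from each of the layers $k,\dots,q-1$ in turn, and then $d+1-q$ points of layer $q$. By (R1), they can all be chosen within $O(\log n)$ columns of $x'$. A chosen point of layer $j$ then has height $\gamma_j(x')+O(\log n)$.

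By (R2) these points form a copy of $\beta_k$, and by (2) they belong to $\sigma$. Hence $\phi_k(x)\le\gamma_k(x')+O(\log n)=\gamma_k(x)+O(D)$.

The first inequality follows from (3) if $x<2D$. Otherwise take $x'\in[x-2D,x-D]$ as in (R2). Pick $p$ points of layer $p$, and then one point from each of the layers $p+1,\dots,k$. They form a copy of $\alpha_k$ to the left of $x$, at height at least $\gamma_k(x)-O(D)$. ∎

## 4. Proof of Theorem 2

By Lemma 8, whp $N^+(L)$ counts only points in $F$. If $p=1$ there are none. So assume $r=p-1\ge1$. Write $X_m,Y_m,M$ for $X^p_m,Y^p_m,M_p$. All shapes in this section are those of $\sigma$. Along $\partial F$ they have at most $r$ parts.

**Step 1: a second encoding.** Define words $a',b'$ as follows. Keep every letter of $a$ and $b$ that is at least $p$. If $a(i)<p$, the step of $\partial F$ crossing column $i$ changes the shape by some $e_k$ with $1\le k\le r$; put $a'(i)=k$. If $b(j)<p$, the step crossing row $j$ changes it by some $-e_k$; put $b'(j)=k$.

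The map $\tau\mapsto(a',b')$ is injective. The letters $\ge p$ determine layers $p,\dots,d$, and hence $F$. The other letters determine the shapes along $\partial F$. Conjugating these shapes and using (K2) recovers the rest of $\tau$. So the transfer principle applies to $(a',b')$.

The path $\partial F$ passes through the corners $z_m=(X_m-1,Y_m)$, $1\le m\le M$. It goes from $z_{m-1}$ to $z_m$ first north and then east. Its nonzero increments on this stretch form the $m$th *block*, which consists of:

- a step $-e_k$ for each letter $k<p$ between the $(m-1)$th and $m$th letters $p$ of $b'$, in order;
- then a step $+e_k$ for each such letter of $a'$, in order.

This description defines blocks for any pair of infinite words with infinitely many letters $p$.

Let $K=K_n$ be integers with $\log n\le K=O(n/\log^2n)$. For $m>K$, let $Z_m\ge0$ be the value of $\Psi$ on the concatenation of blocks $m-K+1,\dots,m$. By Lemma 5 and (1),
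$$Z_m=|NW(z_m)|-|NW(X_{m-K}-1,Y_m)|\qquad(K<m\le M).\tag{4}$$

**Step 2: independent letters.** Suppose for now that the letters are independent and uniform. Then the blocks are i.i.d., and their lengths $\ell_m$ have an exponential moment.

The counts of the letters $1,\dots,r$ before the first letter $p$ are distributed as independent Poisson variables with a common $\mathrm{Exp}(1)$ parameter. Their covariance matrix is therefore $\mathrm{Id}+\mathbf 1\mathbf 1^T$. The sum of the steps in a block is the difference of two independent copies of this vector. So it is centred, with covariance $2(\mathrm{Id}+\mathbf 1\mathbf 1^T)$.

Let $U_j$ be the sum of the steps in the first $j$ blocks. Within each of the first $K$ blocks, the path stays within $\max_{j\le K}\ell_j$ of its value at the start of the block. Donsker's theorem, (1) and the Lipschitz property of $\Phi_r$ give
$$Z_m/\sqrt{2K}\xrightarrow{\ \mathrm{dist}\ }\langle\mathbf 1,W(1)\rangle-\Phi_r(W),\qquad W=(W_k-W_0)_{k=1}^r .$$

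Also, $Z_m$ is stochastically at most $C(\max_{j\le K}|U_j|+\max_{j\le K}\ell_j)$. After division by $\sqrt K$, both terms have a uniformly bounded exponential moment. For the first term this follows from Doob's inequality. For the second, Jensen's inequality gives
$$\mathbb E\,e^{c\max_j\ell_j/\sqrt K}\le(K\,\mathbb Ee^{c\ell_1})^{1/\sqrt K}.$$
Hence $\sup_K\mathbb Ee^{cZ_m/\sqrt K}<\infty$ for some $c>0$, and so $\mathbb EZ_m=(\kappa_r+o(1))\sqrt{2K}$.

Fix $\theta,\varepsilon>0$, and split the indices $K<m\le\theta n$ into residue classes modulo $K$. Within a class the $Z_m$ are i.i.d. By Bernstein's inequality, every class average is within $\varepsilon\sqrt K$ of $\mathbb EZ_m$, except with probability at most $2Ke^{-c'n/K}$. This bound decays faster than every power of $n$.

By the transfer principle, the same conclusion holds whp for $(a',b')$. Since $M/n\to1/d$ and $Z_m\ge0$, taking $\theta$ on either side of $1/d$ gives, in probability,
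$$\sum_{K<m\le M}Z_m=(1+o(1))\,\frac nd\,\kappa_r\sqrt{2K}.\tag{5}$$

**Step 3: spans.** Let $(i,j)$ be a point of $\sigma$ in $F$. Put $m_0=A_p(i)+1$, and call $s=B_p(j)-A_p(i)$ its *span*. The point lies in $NW(z_m)$ exactly when $m_0\le m<m_0+s$. It is counted in (4) exactly when, in addition, $m<m_0+K$.

For $m\le K$ set $Z_m=|NW(z_m)|$. Then
$$R(K):=\sum_{\text{points of }\sigma\text{ in }F}\min(s,K)=\sum_{m=1}^MZ_m .$$
For $m\le K$, (K2) and (R1) give $Z_m=\sum_{k<p}(A_k(X_m)-B_k(Y_m))=O(\sqrt{K\log n})$. These terms total $o(n\sqrt K)$. So $R(K)$ also has the asymptotics (5).

Let $Q(K)$ be the number of points with span greater than $K$. Then $Q(K)=R(K+1)-R(K)$, and $Q$ is nonincreasing. For $K_\pm=\lfloor(1\pm\delta)K\rfloor$ this gives
$$\frac{R(K_+)-R(K)}{K_+-K}\le Q(K)\le\frac{R(K)-R(K_-)}{K-K_-}.$$
Take $K$ of the order of $L$. Letting $n\to\infty$ and then $\delta\to0$, we obtain in probability
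$$Q(K)=(1+o(1))\frac{n\kappa_r}{d\sqrt{2K}} .$$

We have $\gamma_p(i)=Y_{m_0}$ and $Y_{m_0+s-1}<j\le Y_{m_0+s}$. So (R1) and Lemma 8 give
$$j-\phi_p(i)=ds+O(\mathcal E(s)+D).$$
Since $L/D\to\infty$, for every $\delta>0$ we have whp
$$Q(\lfloor(1+\delta)L/d\rfloor)\le N^+(L)\le Q(\lfloor(1-\delta)L/d\rfloor).$$
This proves the claim for $N^+$.

**Step 4: the lower side.** The rotated permutation $\sigma^*(n+1-i)=n+1-\sigma(i)$ is uniform for the parameters $(p^*,q^*)=(d+1-q,d+1-p)$. Its top frontier is $x\mapsto n-\psi_q(n-x)$. The height of the image of $(i,\sigma(i))$ above that frontier is
$$\psi_q(i-1)+1-\sigma(i)=\phi_q(i)-\sigma(i)+O(D),$$
by Lemma 8 and (3). Applying the result for $N^+$ to $\sigma^*$ at the levels $L\pm O(D)$ proves the claim for $N^-$. ∎

## 5. Proof of Theorem 1

Rotation by $180^\circ$ preserves the law of $\tau$ and takes our layer $k$ to the set $S_{d+1-k}$ of Theorem HRS. Also, $-H(1-\cdot)$ has the same law as $H$. So the interpolations of our layers converge jointly in distribution to $(\lambda_1,\dots,\lambda_d)$.

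By Skorokhod's theorem we may assume that, almost surely, this convergence holds and (R1) and (R2) hold for all large $n$. This is our coupling. In it,
$$\gamma_k(x)=x+\sqrt{2dn}\,\lambda_k(x/n)+o(\sqrt n)\quad\text{uniformly in }x,\text{ for all }k\in[d].\tag{6}$$

**(a)** Combine (6) with Lemma 8.

**(b)** Take $L=\sqrt n/\min(\omega_n,\log n)$ and $S_k=\{i:|\sigma(i)-\phi_k(i)|\le L\}$.

By (2), (3) and Lemma 8, $S_k$ contains every column of layer $k$, so its gaps are $O(\log n)$. Since $L=o(\sqrt n)$, part (a) and the continuity of $\lambda_k$ give $\|E_{S_k}-\lambda_k\|_\infty\to0$.

By the same three facts, an index $i$ with $a(i)=k$ lies in $S_{\bar k}$ unless it is counted by $N^+(L)$ or $N^-(L)$. By Theorem 2, whp there are $O(\sqrt{\omega_n}\,n^{3/4})$ such exceptions.

**(c)** This follows from the previous paragraph, part (a), and $A_k(x)=x/d+o(n)$.

**(d)** Assume $p\ge2$. The case $q<d$ is identical, with $N^-$ in place of $N^+$. Suppose that, for some $C$ and along a subsequence, the events $G_n=\{n-|\bigcup S_k|\le Cn^{3/4}\}$ have probability bounded away from $0$.

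Pass to a further subsequence and apply Skorokhod's theorem. We may then assume that the following converge almost surely: the indicators of $G_n$; the functions $E_{S_k}$, to continuous limits $g_k$; the objects in (a) and (c); and $n^{-3/4}N^+(\sqrt n/j)$ for every $j\in\mathbb N$.

With positive probability, $G_n$ holds for all large $n$. On that event, the limit measure in (c) is carried by the union of the graphs of the $g_k$. This closed set therefore contains the graphs of $\lambda_p,\dots,\lambda_q$. At each $t\in(0,1)$ these take $q-p+1$ distinct values, so $\max_kg_k=\lambda_p$.

Hence, for each $j$ and all large $n$, no index counted by $N^+(\sqrt n/j)$ lies in any $S_k$. Theorem 2 then gives $C\ge\kappa_{p-1}\sqrt{j/(2d)}$ for every $j$. This is impossible because $\kappa_{p-1}>0$. ∎

## 6. Proofs of Theorem 3 and Corollary 4

We work in the coupling of Section 5. Error terms are uniform in the spatial variables, but may depend on the sample path.

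Layer $j$ of $\tau$ has $(A_j(x)-B_j(y))_+$ points north-west of the corner $(x,y)$, and $(B_j(y)-A_j(x))_+$ points south-east of it. Since $B_j(\gamma_j(x))=A_j(x)+O(1)$, (R1) and (6) give
$$A_j(x)-B_j(y)=\sqrt{2n/d}\,(\lambda_j-\lambda_k)(x/n)+o(\sqrt n)\quad\text{whenever }y=\gamma_k(x)+o(\sqrt n).\tag{7}$$

**Lemma 9.** *Uniformly over $z=(x,y)\in\partial F$, the shape of $\sigma$ satisfies $\operatorname{sh}(z)=\sqrt{2n/d}\,\Lambda^+(x/n)+o(\sqrt n)$.*

*Proof.* Here $y=\gamma_p(x)+O(\log n)$. The points of $\tau$ north-west of $z$ belong to layers $j<p$. Let $n_j$ be the number in layer $j$. By (7),
$$(n_j)_{j<p}=\sqrt{2n/d}\,\Lambda^+(x/n)+o(\sqrt n).$$

Fix $\delta>0$, and suppose first that $x/n\in[\delta,1-\delta]$. The eigenvalues are distinct there, so $n_j-n_{j+1}\ge c\sqrt n$ for some $c>0$ and all large $n$.

Give the $i$th of the $n_j$ points of layer $j$ the *rank* $h=i-\lfloor n_j/2\rfloor$. By (R1), this point lies at
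$$\big(x-dn_j/2+dh,\ \ y+dn_j/2+dh\big)+o(\sqrt n).$$
So points of equal rank form a decreasing sequence, and a union of $k$ increasing sequences contains at most $k$ points of each rank. The ranges of ranks of the successive layers are nested, so such a union has at most $n_1+\dots+n_k$ points. The first $k$ layers attain this bound.

By (K1), the conjugate of the shape of $\tau$ at $z$ is exactly $(n_j)_{j<p}$. By construction, this is the shape of $\sigma$ at $z$.

For the remaining $x$, both $\operatorname{sh}(z)$ and $(n_j)$ are nonnegative vectors with sum $\sum_jn_j$. Since $\Lambda^+$ is continuous and vanishes at $0$ and $1$, this sum is an arbitrarily small multiple of $\sqrt n$ when $\delta$ is small and $n$ is large. Let $\delta\to0$. ∎

*Proof of Theorem 3.* By (6), $\partial F$ stays within $O(\sqrt n)$ of the diagonal. So for large $n$ and $t-s\ge\delta$, it contains a subpath from abscissa $\lfloor ns\rfloor$ to ordinate $\lfloor nt\rfloor$. This subpath ends at abscissa $nt+O(\sqrt n)$. Apply Lemma 5 to it. Lemma 9, the Lipschitz property of $\Phi_{p-1}$ and the uniform continuity of $\Lambda^+$ give the first limit.

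For the second limit, the invariance of the board in Lemma 6 gives $F^*=\{(i,j):j\le\psi_q(i-1)\}$. By Lemma 8, each $(x,y)\in\partial F^*$ has $y=\gamma_q(x)+O(D)$. Since $F^*\cap F=\emptyset$, the permutations $\tau'$ and $\tau$ have the same points south-east of this corner.

These points lie in layers $d,d-1,\dots,q+1$. By (7), their numbers are $\sqrt{2n/d}\,\Lambda^-(x/n)+o(\sqrt n)$. Lemma 5 and the proof of Lemma 9 now apply after rotation by $180^\circ$. The second limit follows, because $\Phi_{d-q}$ is invariant under time reversal. ∎

*Proof of Corollary 4.* Every permutation satisfies $|NW(x,y)|-|SE(x,y)|=x-y$. Put $u_i=|NW(i,\sigma(i))|$ and $v_i=|SE(i,\sigma(i))|$. On $\{i:a(i)>q\}$, the permutations $\sigma$ and $\tau$ take the same set of values. Hence
$$\operatorname{inv}(\sigma)=\sum_iu_i=\sum_{a(i)\le q}u_i+\sum_{a(i)>q}v_i+\sum_{a(i)>q}(i-\tau(i)).\tag{8}$$

For $p\le k\le q$, the south-east quadrant of the corner $(i,\gamma_k(i))$ misses $F$, and its north-west quadrant misses $F^*$. So each of the two bijections preserves one quadrant count at this corner, and therefore both. The counts for $\sigma$ thus equal those for $\tau$, which are given by (7).

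Let $a(i)=k$. By (2), Lemma 8 and Theorem 2 with $L=n^{1/3}$, whp $\sigma(i)=\gamma_{\bar k}(i)+O(n^{1/3})$ for all but $o(n)$ indices. For these indices, $u_i$ and $v_i$ differ by $O(n^{1/3})$ from the counts at $(i,\gamma_{\bar k}(i))$. For every other index, (2) and the monotonicity of quadrants bound its term in the first two sums of (8) by $O(\sqrt n)$.

The columns of each layer have asymptotic density $1/d$. So (6), (7) and (8) show that $n^{-3/2}\operatorname{inv}(\sigma)$ converges in probability to
$$\sqrt2\,d^{-3/2}\int_0^1\Big[\sum_{k\le q}\sum_{j<\bar k}(\lambda_j-\lambda_{\bar k})+(d-q)\sum_{j>q}(\lambda_q-\lambda_j)-d\sum_{j>q}\lambda_j\Big]dt .$$
Since $\sum_j\lambda_j=0$, the last term of the integrand equals $\sum_{j\le q<j'}(\lambda_j-\lambda_{j'})$. The coefficient of $\lambda_m-\lambda_{m+1}$ is therefore

- $mq+m(d-q)$ for $m<p$;
- $m(q-m)+m(d-q)$ for $p\le m<q$;
- $(d-q)(d-m)+q(d-m)$ for $m\ge q$.

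In each case this equals $c_m$. ∎
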